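\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Two Picard-Vessiot steps split every torsor of a linear differential algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\U}{{\mathcal U}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an ordinary differential field of characteristic $0$. We prove that every torsor over $K$ for a linear differential algebraic group has a Kolchin dense set of points in the field generated by the $D$-finite elements over $K$ and their exponentials, and that no smaller normal extension has this property. So two Picard-Vessiot steps always split such a torsor. One step suffices for all torsors exactly when $K$ is linearly surjective. The bound two holds, and is optimal, for any number of commuting derivations. We also treat nonlinear groups and give an application to the parameterized Picard-Vessiot theory.
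\end{abstract}

\section{Introduction and preliminaries}

Let $(K,\partial)$ be a differential field of characteristic $0$. Pillay \cite{Pillay} proved that the differential Galois cohomology $H^1_\partial(K,G)$ is trivial for all linear differential algebraic groups $G$ over $K$ exactly when $K$ is algebraically closed and has no proper Picard-Vessiot ($PV$) extension. Over an arbitrary $K$, it follows that a torsor for such a group acquires a point in some finite tower of $PV$ extensions of $K^{alg}$. We show that a tower of height two is enough, whatever the group, and we identify the functions which have to be adjoined.

Fix a differential closure $K^{diff}$ of $K$. Let $R$ be the ring of {\em $D$-finite} elements of $K^{diff}$, namely those killed by some nonzero operator in $K[\partial]$. Put
$$K^{PV}=Frac(R),\qquad K^{exp}=K^{PV}\bigl(y\in (K^{diff})^{*}:\ \partial y/y\in R\bigr).$$
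As $R$ is closed under integration, the elements $y$ here are the exponentials of $D$-finite elements. Our main theorem is as follows.

\begin{Theorem}\label{main}
Let $(K,\partial)$ be any differential field of characteristic $0$.
\newline
(i) If $X$ is a torsor over $K$ for a linear differential algebraic group over $K$, then $X(K^{exp})$ is Kolchin dense in $X$.
\newline
(ii) Among the differential fields between $K$ and $K^{diff}$ which are invariant under $Aut(K^{diff}/K)$, the field $K^{exp}$ is the smallest with the property in (i).
\newline
(iii) All such torsors have a point in $K^{PV}$ if and only if $K$ is linearly surjective, that is, $L(K)=K$ for every nonzero $L\in K[\partial]$.
\end{Theorem}

\begin{Remark}\rm
(i) $K^{PV}$ is the union of the $PV$ extensions of $K^{alg}$ in $K^{diff}$. So $X$ has a point in $E(t_1,\dots,t_r)$, where $E$ is a $PV$ extension of $K^{alg}$ and $\partial t_i/t_i\in E$. The second step is a $PV$ extension with diagonalizable Galois group. When the constants of $K$ are algebraically closed, one can write $K$ for $K^{alg}$.
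\newline
(ii) If $K$ is algebraically closed and $PV$-closed then $K^{exp}=K$, and we recover the substantial direction of Theorem 1.1 of \cite{Pillay}.
\newline
(iii) Iterating $K\mapsto K^{PV}$ gives fields $K^{PV_n}$ with union $K^{PV_\infty}$. The closest earlier result is due to Meretzky and Pillay \cite[Proposition 1.1]{MP}: if the constants are algebraically closed, $X(K^{PV_\infty})$ is Kolchin dense in $X$. Meretzky \cite{Meretzky} accordingly describes $H^1_\partial(K,G)$ as a colimit over $PV$ towers of all finite heights. Since $K^{exp}\subseteq K^{PV_2}$, Theorem \ref{main} replaces $\infty$ by $2$.
\newline
(iv) The bound $2$ is optimal. It was noted in \cite{MP} that over an algebraically closed field of constants the torsor $\partial(\partial y/y)=1$ has no point in $K^{PV}$. Part (iii) of the theorem determines all fields over which a second step is needed.
\end{Remark}

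Now let $K$ carry a set $\Delta=\{\partial_1,\dots,\partial_m\}$ of commuting derivations. A {\em linear system} is a finite system of linear differential equations, not necessarily homogeneous, in finitely many unknowns. It is {\em consistent} if it has a solution in some differential field extension. Call a differential field $K'\supseteq K^{alg}$ {\em linearly full over $K$} if
\begin{itemize}
\item[(a)] each consistent linear system over $K^{alg}$ has a solution in $K'$, and
\item[(b)] whenever $D_1,\dots,D_s$ are commuting $K^{alg}$-linear combinations of the $\partial_i$, and $A_1,\dots,A_s$ are $n\times n$ matrices over $K^{alg}$ such that the system $D_jZ=A_jZ$ has an invertible solution in some extension, it has a solution in $GL_n(K')$.
\end{itemize}
For $m=1$, $K^{PV}$ is linearly full over $K$. Chatzidakis and Pillay \cite{CP} showed that the most direct analogue of Pillay's theorem fails for $m>1$. Minchenko and Ovchinnikov \cite{MO} proved that all linear differential algebraic groups over $K$ have trivial cohomology if and only if $K$ is linearly full over itself. (They state (a) for one unknown, which for $K'=K$ is equivalent by Baer's criterion.) The sufficiency in their theorem is the case $K=K_1=K_2$ of the next result.

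\begin{Theorem}\label{partial}
Let $m\geq 1$, let $K_1$ be linearly full over $K$, and let $K_2$ be linearly full over $K_1$. Then every torsor over $K$ for a linear differential algebraic group over $K$ has a $K_2$-point. For every $m$ there is an example with no $K_1^{alg}$-point.
\end{Theorem}

For groups which need not be linear, one $PV$ step still reduces everything to a commutative equation. If $B$ is a connected commutative algebraic group, $B^\sharp$ denotes the Kolchin closure of its torsion subgroup. This is the group of constant points when $B={\mathbb G}_m^r$, and the Manin kernel when $B$ is an abelian variety.

\begin{Theorem}\label{nonlinear}
Let $m=1$ and let $X$ be a torsor over $K$ for an arbitrary differential algebraic group over $K$. Then there are a connected commutative algebraic group $B$ over $K^{alg}$, a coset $Z\subseteq B$ of $B^\sharp$ defined over $K^{PV}$, and a $K^{PV}$-definable map $Z\to X$.
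\end{Theorem}

Theorem \ref{main} also bounds the failure of uniqueness in the parameterized Picard-Vessiot ($PPV$) theory. Compare Corollary 1.4 of \cite{Pillay}.

\begin{Corollary}\label{ppv}
Let $F$ be a field with commuting derivations $\partial_x,\partial_t$, and let $k$ be its $\partial_t$-field of $\partial_x$-constants. Let $R_1,R_2$ be the $PPV$ rings of two $PPV$ extensions of $F$ for an equation $\partial_xY=AY$. Then $R_1\otimes_k k^{exp}$ and $R_2\otimes_k k^{exp}$ are isomorphic differential algebras over $F\otimes_k k^{exp}$.
\end{Corollary}

The proofs in \cite{Pillay}, \cite{MO} and \cite{MP} go by induction along a subnormal series, and each factor may cost a further extension. Like those papers we use Cassidy's classification of semisimple groups and the logarithmic derivative. Two further ingredients give the uniform bound. First, a torsor for a unipotent group is a polynomial image of the solution set of a {\em single} linear system (Lemma \ref{bary}). For this we use the barycentre on a unipotent group, a construction found in Buser and Karcher \cite{BK} and Yekutieli \cite{Yek}; see also \cite{Clausel}. Secondly, for $m=1$, invariance under a torus keeps the exponentials out of all the other equations which have to be solved (Lemma \ref{lift}). The special role of tori for finite-dimensional groups is already visible in Buium's work \cite{Buium}.

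\vspace{5mm}
\noindent
We work in a saturated differentially closed field $\U$, with constants $\CC$, over small differential subfields. Algebraic groups are identified with their $\U$-points. The words {\em closed} and {\em dense} refer to the Kolchin topology unless we say Zariski. A linear differential algebraic group is a closed subgroup of some $GL_n(\U)$. For $X\subseteq GL_n(\U)$ and a subring $\Sigma$ of $\U$, $X(\Sigma)$ means $X\cap GL_n(\Sigma)$.

We use the following standard points without comment. Definable subgroups and their cosets are closed. In particular the image of a closed coset under a definable homomorphism is closed. A closed set invariant under $Aut(\U/K)$ is defined over $K$. If it is a $\U$-linear subspace, its reduced echelon basis is over $K$, and if it is a nonempty affine subspace, it has a $K$-point.

\begin{Fact}\label{kolchin}
(\cite[Chapter VII, Theorem 4]{Kolchin}) For an algebraic group $H$ over $K$, differential Galois cohomology agrees with Galois cohomology. Hence if $K$ is algebraically closed and $G$ is a closed subgroup of $H$ over $K$, every (right) $G$-torsor over $K$ is isomorphic over $K$ to a coset $xG\subseteq H$ which is defined over $K$.
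\end{Fact}

\begin{Fact}\label{vector}
(\cite[Proposition 11]{Cassidy72}) A closed subgroup of $(\U^n,+)$ over $K$ is defined by a homogeneous linear system over $K$. Hence a closed coset defined over $K$ is the solution set of a consistent linear system over $K$.
\end{Fact}

\begin{Fact}\label{cassidy}
(\cite[Theorems 15 and 19]{Cassidy89}) Let $S=\prod S_i$, where the $S_i$ are simply connected almost simple algebraic groups, defined and split over $\Q$. Every connected, closed, Zariski dense subgroup of $S$ has the form $\prod y_iS_i(F_i)y_i^{-1}$, where $y_i\in S_i$ and $F_i$ is the field of common constants of a (possibly empty) set of $\U$-linear combinations of the $\partial_j$.
\end{Fact}

Finally we fix notation for jets. Let $J_d$ be the algebraic group of invertible $n\times n$ matrices over $\U[\epsilon_1,\dots,\epsilon_m]/(\epsilon_1,\dots,\epsilon_m)^{d+1}$. The truncated Taylor expansion $j_d(g)=\sum_{|\alpha|\leq d}\partial^\alpha(g)\epsilon^\alpha/\alpha!$ is a ring homomorphism on matrices. The regular functions on $J_d$ are the elements of order at most $d$ in the differential coordinate ring $\U\{GL_n\}$. For a closed subgroup $\Gamma$ of $GL_n$, let $\Gamma^{[d]}$ be the Zariski closure of $j_d(\Gamma)$. It is an algebraic subgroup of $J_d$, and $\Gamma=j_d^{-1}(\Gamma^{[d]})$ for large $d$.

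\section{Proofs of main results}

We begin with a reduction and four lemmas which hold for every $m$. {\em Until the end of Lemma \ref{levi}, $K$ is algebraically closed.}

Let $X$ be a torsor over $K$ for a linear differential algebraic group $G$. By Fact \ref{kolchin} we regard $X$ as a coset in $GL_n$. Its irreducible components are cosets of $G^0$ defined over $K$. We treat them one at a time, so assume $G$ connected. Let $H_0$ be the Zariski closure of $G$, and let $x_0$ be a $K$-point of the Zariski closure of $X$. Then $x_0^{-1}X\subseteq H_0$. By the Levi decomposition there is an isogeny over $K$
$$\phi: H=N\rtimes(S\times T)\longrightarrow H_0,$$
where $N$ is unipotent, $S$ is as in Fact \ref{cassidy}, and $T={\mathbb G}_m^r$. The identity component of $\phi^{-1}(G)$ maps onto $G$, so it is Zariski dense in $H$. Any component of $\phi^{-1}(x_0^{-1}X)$ is a coset of it, is defined over $K$, and is mapped onto $X$ by $h\mapsto x_0\phi(h)$. So for the existence or density of points we may assume that $X$ is in

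\vspace{2mm}
\noindent
{\bf Normal form.} $G$ is connected and Zariski dense in $H=N\rtimes(S\times T)$, and $X\subseteq H$ is a left coset of $G$, all defined over $K$.

\vspace{2mm}
\noindent
We embed $H$ in some $GL_n$ over $K$, with $N$ inside the upper unitriangular group $UT_n$. Let $\pi:H\to S\times T$ be the projection. Subscripts $S$ and $T$ denote images in $S$ and $T$. Let $N=N_1\supseteq N_2\supseteq\cdots$ be the lower central series, with Lie algebras ${\mathfrak n}_k$. The logarithmic derivative $\ell(t)=(\partial_it_j/t_j)_{i,j}$ is a homomorphism $T\to\U^{rm}$ with kernel $T(\CC)$. Put $W=\ell(X_T)$. By Fact \ref{vector}, $W$ is the solution set of a consistent linear system over $K$.

\begin{Lemma}\label{top}
$\pi(G)$ contains $1\times T(\CC)$, and $\pi(X)=X_S\times\ell^{-1}(W)$.
\end{Lemma}

\begin{proof}
The fields $F_i$ in Fact \ref{cassidy} are algebraically closed, so $G_S$ is perfect. Hence the commutator subgroup of $\pi(G)$ is $G_S\times 1$, and $\pi(G)=G_S\times G_T$. It remains to see that $T(\CC)\subseteq G_T$. View $T$ as the diagonal group in $GL_r$. The constant term map takes $G_T^{[d]}$ onto $T$, and the constant term of an element of $G_T^{[d]}$ is its semisimple part. So $G_T^{[d]}$ contains $T$, viewed as a group of constant jets. In particular it contains $j_d(T(\CC))$, for every $d$.
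\end{proof}

\begin{Lemma}\label{ss}
If $K_1\supseteq K$ satisfies (b), then $X_S$ has a point in $K_1^{alg}$. If $m=1$, then $X_S(R)$ is dense in $X_S$.
\end{Lemma}

\begin{proof}
By Fact \ref{cassidy} we can treat one factor of $S$ at a time. So let $S$ be almost simple, embedded in a general linear group over $\Q$, with Lie algebra $\mathfrak s$, and let $X_S=xS(F)y^{-1}$ with $x,y\in S$. Let $P$ be the space of $\U$-linear combinations of the $\partial_i$ which vanish on $F$. It is closed under brackets, and its field of constants is $F$.

Let $\mathcal P$ be the $\U$-vector space of triples $(D,A,B)$, with $D$ a $\U$-linear combination of the $\partial_i$ and $A,B\in\mathfrak s$, such that $DZ=AZ-ZB$ for all $Z\in X_S$. Substituting $Z=xhy^{-1}$, the condition becomes $Dh=A'h-hB'$ for all $h\in S(F)$, where
$$A'=x^{-1}Ax-x^{-1}Dx\in{\mathfrak s},\qquad B'=y^{-1}By-y^{-1}Dy\in{\mathfrak s}.$$
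Taking $h\in S(\CC)$ shows that $A'=B'$ is central in $\mathfrak s$, so zero. Taking $h$ in a root subgroup then shows that $D\in P$. Thus
$${\mathcal P}=\{(D,\ (Dx)x^{-1},\ (Dy)y^{-1}):D\in P\}.$$
By its definition $\mathcal P$ is $Aut(\U/K)$-invariant. So its reduced echelon basis $(D_j,A_j,B_j)$, with the coordinates of $D$ listed first, is over $K$. The $D_j$ form a basis of $P$. They commute, as their brackets lie in $P$ and have all pivot coordinates zero.

The system $D_jZ=A_jZ$ has the solution $x$, so by (b) it has an invertible solution $Z_0$ over $K_1$. The matrix $Z_0^{-1}x$ is over $F$. Hence the algebraic variety $Z_0^{-1}S=(Z_0^{-1}x)S$ is defined both over $K_1$ and over $F$, so over $K_1\cap F$. Choose a point $c$ of it over $(K_1\cap F)^{alg}\subseteq F$, and put $x_1=Z_0c$. Then $x_1\in S(K_1^{alg})$ and $x^{-1}x_1\in S(F)$. In the same way the $B_j$ give $y_1\in S(K_1^{alg})\cap yS(F)$. So $X_S=x_1S(F)y_1^{-1}$, which contains $x_1y_1^{-1}$.

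Now let $m=1$. If $F=\CC$, take $K_1=K^{PV}$. Then $Z_0$ has entries in $R$ and $c$ has entries in the field $C_K$ of constants of $K$. So $x_1,y_1\in S(R)$, and we conclude because $S(C_K)$ is dense in $S(\CC)$. If $F=\U$, then $X_S=S$. The ring $R$ contains $\Q[z]$ for some $z$ with $\partial z=1$, so it is dense in $\U$. Hence the closure of $S(R)$ contains all root subgroups and equals $S$.
\end{proof}

The next lemma does not involve $K$ or the normal form.

\begin{Lemma}\label{bary}
Let $Y\subseteq UT_n$ be a coset of a closed subgroup, with $Y$ defined over a differential field $k$. Then there are a consistent linear system over $k$, with solution set $\mathcal V$, and a polynomial map $\beta$ over $\Q$, such that $\beta({\mathcal V})=Y$.
\end{Lemma}

\begin{proof}
Write $Y$ as a left coset of a closed subgroup $\Gamma$. Note first that $\log\Gamma$ is an additive group. Indeed, for large $d$ it is the preimage under the ring homomorphism $j_d$ of $\log\Gamma^{[d]}$, the Lie algebra of a unipotent algebraic group.

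Let ${\mathfrak u}_j$ be the space of matrices whose $(p,q)$ entry vanishes for $q-p<j$. For $y\in UT_n$ let $\nu(y)=(y^\alpha)_\alpha$ list the monomials of degree $<n$, including $1$, in the entries of $y$ above the diagonal. There are polynomial maps $p_\alpha:UT_n\to{\mathfrak u}_1$ over $\Q$ with
$$\log(b^{-1}y)=\sum_\alpha p_\alpha(b)\,y^\alpha .$$
For any tuple $\mu=(\mu_\alpha)$ put
$$\Lambda(b,\mu)=\sum_\alpha p_\alpha(b)\mu_\alpha,\qquad \Phi_\mu(b)=b\exp\Lambda(b,\mu),\qquad \beta(\mu)=\Phi_\mu^{\,n-1}(1),$$
where the exponent denotes iteration. So $\beta$ is a polynomial map over $\Q$.

Let $\mathcal A$ be the set of finite sums $\mu=\sum c_i\nu(y_i)$ with $y_i\in Y$, $c_i\in\mathbb Z$ and $\sum c_i=1$. Fix such a $\mu$. Then $\Lambda(b,\mu)=\sum c_i\log(b^{-1}y_i)$. Since $\sum c_i=1$, the Campbell-Hausdorff formula gives
$$\Lambda(b\exp e,\mu)\equiv\Lambda(b,\mu)-e \pmod{{\mathfrak u}_{j+1}}\qquad\mbox{for } e\in{\mathfrak u}_j .$$
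This has two consequences. First, if $\Lambda(b,\mu)\in{\mathfrak u}_j$ then $\Lambda(\Phi_\mu(b),\mu)\in{\mathfrak u}_{j+1}$. As ${\mathfrak u}_n=0$, the point $\Phi_\mu^{\,n-1}(b)$ is a zero of $\Lambda(-,\mu)$ for every $b$. Secondly, this zero is unique: if $b$ and $b\exp e$ are both zeros, then $e\in{\mathfrak u}_j$ implies $e\in{\mathfrak u}_{j+1}$, so $e=0$. Therefore $\beta(\mu)=\Phi_\mu^{\,n-1}(b)$ for every $b\in UT_n$.

If $b\in Y$ then $\Lambda(b,\mu)\in\log\Gamma$, so $\Phi_\mu(b)\in Y$. Starting the iteration in $Y$, we get $\beta(\mu)\in Y$. By uniqueness we also have $\beta(\nu(y))=y$ for $y\in Y$. So $\beta({\mathcal A})=Y$.

Let $\mathcal V$ be the closure of $\mathcal A$. As $Y$ is closed, $\beta({\mathcal V})=Y$. Now $\mathcal A$ is a coset of an additive subgroup and is $Aut(\U/k)$-invariant. So $\mathcal V$ is a closed coset defined over $k$, and Fact \ref{vector} applies.
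\end{proof}

Let $t_0\in T(\Q)$ have the first $r$ primes as its coordinates. No nontrivial character of $T$ takes the value $1$ at $t_0$. By Lemma \ref{top}, $G$ meets $Nt_0$.

\begin{Lemma}\label{levi}
Let $\Sigma$ be a $K$-subalgebra of $\U$ such that $G(\Sigma)$ contains an element $g$ of $Nt_0$. Then $uT(\CC)u^{-1}\subseteq G$ for some $u\in N(\Sigma)$.
\end{Lemma}

\begin{proof}
We show by induction on $k$ that $g$ is $N(\Sigma)$-conjugate to an element $t_0zv$, where $z\in N(\Sigma)$ centralizes $T$ and $v\in N_k(\Sigma)$. This is clear for $k=1$. Given such an element, write $\log v=\xi_0+\xi_1$ in ${\mathfrak n}_k(\Sigma)$, with $\xi_0$ fixed by $T$ and $\xi_1$ in the sum of the other weight spaces. By the choice of $t_0$ there is $\eta\in{\mathfrak n}_k(\Sigma)$ with $Ad(t_0^{-1})\eta-\eta=\xi_1$. Since $N_k/N_{k+1}$ is central in $N/N_{k+1}$,
$$\exp(-\eta)\,t_0zv\,\exp(\eta)\in t_0\,z\exp(\xi_0)\,N_{k+1}(\Sigma).$$
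This completes the induction.

So $u^{-1}gu=t_0z$ for some $u\in N(\Sigma)$ and some $z\in N$ centralizing $T$. The pairs $(t,c)\in T(\CC)\times\CC$ with $t\exp(c\log z)\in u^{-1}Gu$ form a closed subgroup. On constant points the Kolchin and Zariski topologies agree, so this is an algebraic subgroup. It contains $(t_0,1)$, hence its semisimple part $(t_0,0)$, hence $T(\CC)\times\{0\}$.
\end{proof}

\vspace{3mm}
\noindent
{\bf Proof of Theorem \ref{main}.}
\newline
Here $m=1$. An element of $K^{diff}$ lies in $R$ exactly when its derivatives span a finite-dimensional $K$-vector space. So $R$ is a differential ring containing $K^{alg}$, and it is unchanged if $K$ is replaced by $K^{alg}$.

\begin{Lemma}\label{lin}
Let $L$ be a matrix over $K[\partial]$ and $a$ a vector over $R$ such that $L\xi=a$ is consistent. Then the solutions over $R$ are dense in the set of all solutions. If $K$ is linearly surjective and $a$ is over $K$, there is a solution over $K$.
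\end{Lemma}

\begin{proof}
As $K[\partial]$ is left and right Euclidean, invertible row and column operations make $L$ diagonal. So we need only consider a free unknown, or a single equation $L\xi=a$ with $L\neq0$. The last assertion is now clear. For a free unknown we use the density of $R$ in $\U$. For a single equation, choose $M\neq 0$ in $K[\partial]$ with $Ma=0$. The solutions in $K^{diff}$ are dense, and they are killed by $ML$, so lie in $R$.
\end{proof}

\noindent
{\bf Part (i).} We may assume that $K$ is algebraically closed and $X$ is in normal form. We will work in the ring $R$ rather than in its fraction field, so we need certain functions to be differential polynomials.

Let $\Gamma=XX^{-1}$. This is a closed subgroup of $H$ over $K$, and $X=\Gamma x$ for any $x\in X$. Identify $N_k/N_{k+1}$ with the vector space ${\mathfrak n}_k/{\mathfrak n}_{k+1}$. By Fact \ref{vector}, the image of $\Gamma\cap N_k$ in it is the kernel of a matrix $L_k$ over $K[\partial]$. For $v\in N_k$ put $\lambda_k(v)=L_k(vN_{k+1})$. So $\lambda_k$ is a homomorphism from $N_k$ to a vector group, given by differential polynomials, with kernel $N_{k+1}(\Gamma\cap N_k)$.

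\begin{Lemma}\label{poly}
There is a tuple $\psi_k$ from $K\{GL_n\}$ such that $\psi_k(vx)=\lambda_k(v)$ for all $v\in N_k$ and $x\in X$.
\end{Lemma}

\begin{proof}
Let $I(-)$ denote vanishing ideals in $\U\{GL_n\}$. The sum $I(N_k)+I(\Gamma)$ is a differential Hopf ideal. Commutative Hopf algebras in characteristic $0$ are reduced (Cartier's theorem, \cite[11.4]{Waterhouse}), so this ideal is radical. By the differential Nullstellensatz it equals $I(N_k\cap\Gamma)$. Thus each coordinate of $\lambda_k$ is the sum of an element of $I(N_k)$ and an element of $I(\Gamma)$. Let $d$ bound the orders of all these elements. Then $\lambda_k$ is a regular map on $J_d$ which vanishes on $N_k^{[d]}\cap\Gamma^{[d]}$. By Zariski density it is a homomorphism on $N_k^{[d]}$, and $\Gamma^{[d]}$ normalizes $N_k^{[d]}$.

It follows that $(v,\gamma)\mapsto\lambda_k(v)$ is constant on the fibres of the surjective homomorphism of algebraic groups
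$$N_k^{[d]}\rtimes\Gamma^{[d]}\longrightarrow N_k^{[d]}\,\Gamma^{[d]}\subseteq J_d .$$
As the characteristic is $0$, it descends to a regular map on the image, and this extends to the affine variety $J_d$. We obtain a tuple $\theta$ from $\U\{GL_n\}$ with $\theta(v\gamma)=\lambda_k(v)$ for $v\in N_k$ and $\gamma\in\Gamma$. For a fixed $x_1\in X$, the tuple $y\mapsto\theta(yx_1^{-1})$ satisfies the required identity, but has coefficients in $\U$. The tuples which satisfy the identity and use only the monomials occurring in this one form a nonempty finite-dimensional affine space over $\U$. This space is $Aut(\U/K)$-invariant, so has a $K$-point.
\end{proof}

\begin{Lemma}\label{lift}
Let $y\in H$ satisfy $\pi(y)\in\pi(X)$. Suppose that either
\newline
(1) $y\in H(R)$, or
\newline
(2) $y=htu^{-1}$, where $h\in H(R)$, $t\in T$, $\ell(t)\in R^r$, $u\in N(R)$, and $uT(\CC)u^{-1}\subseteq G$.
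\newline
Then $vy\in X$ for some $v\in N(R)$.
\end{Lemma}

\begin{proof}
We have $y\in N_1X$, and the hypotheses are preserved under left multiplication by $N(R)$. So it is enough to show that if $y\in N_kX$, then $v^{-1}y\in N_{k+1}X$ for some $v\in N_k(R)$.

We claim that $\psi_k(y)$ has coordinates in $R$. This is clear in case (1). In case (2), let $c$ vary in $T(\CC)$. The entries and the inverse determinant of $htcu^{-1}$ are finite sums $\sum_\chi a_\chi\chi(tc)$, where $\chi$ runs over characters of $T$ and the $a_\chi\in R$ do not depend on $c$. Such sums form a ring. This ring is closed under $\partial$, since the logarithmic derivative of $\chi(tc)$ is an integer combination of the coordinates of $\ell(t)$. Hence
$$\psi_k(htcu^{-1})=\sum_\chi b_\chi\,\chi(t)\chi(c),$$
with the $b_\chi$ tuples from $R$ independent of $c$. But $htcu^{-1}=y\cdot ucu^{-1}\in yG$, and $\psi_k$ is constant on $yG$ because $XG=X$. By linear independence of characters, $b_\chi=0$ for $\chi\neq1$. So $\psi_k(y)=b_1$, proving the claim.

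Write $y=v_1x$ with $v_1\in N_k$ and $x\in X$. The system $L_k\xi=\psi_k(y)$ is solved by the class of $v_1$, so by Lemma \ref{lin} it has a solution over $R$. Lift this solution to ${\mathfrak n}_k(R)$ and exponentiate, to get $v\in N_k(R)$ with $\lambda_k(v)=\lambda_k(v_1)$. Then $v^{-1}v_1\in N_{k+1}\Gamma$, so $v^{-1}y\in N_{k+1}X$.
\end{proof}

Apply case (1) to the trivial coset $G$ and $y=t_0$. This gives a point of $G(R)$ in $Nt_0$. So by Lemma \ref{levi} there is $u\in N(R)$ with $uT(\CC)u^{-1}\subseteq G$. Let
$$\Theta=\{t\in T(K^{diff}):\ell(t)\in W(R)\}\subseteq T(K^{exp}).$$
By Lemmas \ref{ss} and \ref{lin}, $X_S(R)$ and $\Theta$ are nonempty. By Lemma \ref{top} and case (2), for any $s\in X_S(R)$ and $t\in\Theta$ there is $v\in N(R)$ with
$$v\,s\,t\,u^{-1}\in X. \eqno{(*)}$$
This is a $K^{exp}$-point of $X$ lying over $(s,t)$.

It remains to prove density. The closure of $\Theta$ is a coset, and it is stable under $T(C_K)$, so under $T(\CC)$. Its image under $\ell$ is closed and contains $W(R)$, so is $W$ by Lemma \ref{lin}. Thus $\Theta$ is dense in $\ell^{-1}(W)$. Now let $X^*$ be the closure of $X(K^{exp})$. It is a coset of the closure $G^*$ of $G(K^{exp})$. The closed set $\pi(X^*)$ contains $X_S(R)\times\Theta$, so equals $\pi(X)$. By Lemmas \ref{bary} and \ref{lin}, the $R$-points of $G\cap N$ are dense in it, so $G\cap N\subseteq G^*$. Therefore $X^*=X$.

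\vspace{3mm}
\noindent
{\bf Part (ii).} Now $K$ is arbitrary again. Clearly $K^{exp}$ is invariant. Let $F$ be an invariant intermediate differential field in which all the torsors in question have dense sets of points. The conjugates of a primitive element of a finite Galois extension of $K$ form a torsor for a finite group, so $K^{alg}\subseteq F$. In particular $F$ contains the field $C=C_K^{alg}$ of constants of $K^{diff}$.

Let $f\in R$. Choose $L\neq0$ in $K[\partial]$ with $Lf=0$, and let $V$ be the kernel of $L$ in $K^{diff}$. The $F$-points of the group $\ker L$ are dense, so they span $V$ over $C$, and $f\in F$. Thus $R\subseteq F$. Let $\Omega$ be the additive group of those $a\in V$ which equal $\partial y/y$ for some $y\in F^*$. Two elements of $K^{diff}$ with the same logarithmic derivative differ by a factor in $C$, so it remains to prove that $f\in\Omega$.

The $F$-points of the group $\{y:L(\partial y/y)=0\}$ are dense, so $\Omega$ spans $V$ over $C$. Let ${\mathcal G}\subseteq GL(V)$ be the $PV$ group of $L$ over $K^{alg}$. It is connected. By homogeneity its elements extend to automorphisms of $K^{diff}$, so it preserves $\Omega$. For $a\in\Omega$, the set $\{\sigma a-a:\sigma\in{\mathcal G}\}\subseteq\Omega$ is the image of an irreducible variety and contains $0$. By \cite[Proposition 2.2]{Borel} the group it generates is Zariski closed, so is a $C$-subspace. Hence $\Omega$ contains
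$$V_0=span_C\{\sigma a-a:\ \sigma\in{\mathcal G},\ a\in V\}.$$

Let $L_0$ be the monic operator of order $\dim V_0$ with kernel $V_0$. Both $V_0$ and $f+V_0$ are $\mathcal G$-stable. So the coefficients of $L_0$ and the element $L_0f$ lie in a finite extension $k$ of $K$. Then $Y=\{y:L_0(\partial y/y)=L_0f\}$ is a closed coset in $\U^*$ defined over $k$. Consider its restriction of scalars: the set of $z\in(k\otimes_K\U)^*$ such that $(\tau\otimes id)(z)\in Y^\tau$ for every $K$-embedding $\tau:k\to\U$. This is a nonempty closed coset in a linear algebraic group, all defined over $K$, so it has an $F$-point. Hence $Y$ has an $F$-point. This means that $\Omega$ meets $f+V_0$, and so $f\in\Omega$.

\vspace{3mm}
\noindent
{\bf Part (iii).} Suppose $K$ is linearly surjective. Then so is $K^{alg}$. Indeed an equation of positive order over a finite extension $k$ of $K$ is equivalent to a system $\partial\xi=A\xi+b$ over $k$. Written in a $K$-basis of $k$, this becomes a system of the same shape over $K$, to which Lemma \ref{lin} applies. So we may assume that $K$ is algebraically closed and $X$ is in normal form. By Lemma \ref{lin} there is $w\in W(K)$. Any $t\in T(K^{diff})$ with $\ell(t)=w$ has coordinates in $R$, and then $(*)$ is a $K^{PV}$-point of $X$.

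Conversely suppose all the torsors have $K^{PV}$-points. Let $0\neq L\in K[\partial]$ and $a\in K$. The coset $\{y\in\U^*:L(\partial y/y)=a\}$ has a point $y$ in some $PV$ extension $E$ of $K^{alg}$. The $PV$ ring $R_E$ of $E$ is differentially simple, has fraction field $E$, and equals $R\cap E$ \cite[Corollary 1.38]{vdPS}. The element $f=\partial y/y$ satisfies $Lf=a$, so lies in $R_E$. Hence $\{b\in R_E:by\in R_E\}$ is a nonzero differential ideal, and $y\in R_E$. Likewise $y^{-1}\in R_E$.

We finish by a known argument for the theorem of Harris and Sibuya. By the torsor theorem \cite[Theorem 1.28]{vdPS}, $R_E$ is equivariantly isomorphic to the coordinate ring over $K^{alg}$ of the connected Galois group of $E$. By Rosenlicht's theorem, the units in the coordinate ring of a connected algebraic group are scalar multiples of characters. So the Galois group multiplies $y$ by constants. It therefore fixes $f$, and $f\in K^{alg}$. The average of the conjugates of $f$ over $K$ is a solution in $K$ of $L\xi=a$. This completes the proof of Theorem \ref{main}. \qed

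\vspace{5mm}
\noindent
{\bf Proof of Theorem \ref{partial}.}
\newline
We may assume that $K$ is algebraically closed and $X$ is in normal form. Put $k=K_1^{alg}$. By Lemma \ref{ss} there is $s\in X_S(k)$, and by (a) there is $w\in W(K_1)$. The set $N\cap Gt_0^{-1}$ is a nonempty closed coset in $UT_n$ defined over $K$. By Lemma \ref{bary} and (a) it has a $K_1$-point. So Lemma \ref{levi} gives $u\in N(K_1)$ with $uT(\CC)u^{-1}\subseteq G$.

For $t\in\ell^{-1}(w)$ let
$$Y=\{v\in N:\ vstu^{-1}\in X\}.$$
By Lemma \ref{top}, $Y$ is nonempty, so it is a coset of $N\cap XX^{-1}$. Replacing $t$ by $tc$, with $c\in T(\CC)$, multiplies $vstu^{-1}$ on the right by $ucu^{-1}\in G$. So $Y$ does not depend on $t$, and is therefore defined over $k$. By Lemma \ref{bary} and (a) for $K_2$, there is $v\in Y(K_2)$. By (b) for $K_2$, there is $t\in T(K_2)$ with $\ell(t)=w$. Then $vstu^{-1}\in X(K_2)$.

For the last assertion we adapt the example from \cite{MP}. Let $K=\mathbb C$ with zero derivations. Let $\mathcal E$ be the ring of exponential polynomials, generated over $\mathbb C$ by $x_1,\dots,x_m$ and the exponentials of linear forms, with $\partial_i=\partial/\partial x_i$. Let $K_1=Frac({\mathcal E})$. Condition (a) holds because ${\mathbb C}[x_1,\dots,x_m]$ is an injective module over ${\mathbb C}[\partial_1,\dots,\partial_m]$, namely the injective hull of $\mathbb C$. In (b), the existence of an invertible solution forces the $A_j$ to commute, and allows us to assume the $D_j$ linearly independent. Choose linear forms $z_j$ with $D_iz_j=\delta_{ij}$. Then $\exp(\sum z_jA_j)$ is a solution over $\mathcal E$. So $K_1$ is linearly full over $K$.

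Let $X$ be the coset in $\U^*$ defined by $\partial_1(\partial_1y/y)=1$ and $\partial_iy=0$ for $i>1$. It contains $e^{x_1^2/2}$. A point $y\in X(K_1^{alg})$ would satisfy $\partial_1y/y=x_1+c$ with $c\in\mathbb C$. Let $e=[K_1(y):K_1]$, and write the norm of $y$ as $p/q$ with $p,q\in\mathcal E$ nonzero. Then
$$q\,\partial_1p-p\,\partial_1q=e(x_1+c)\,pq .$$
But $\mathcal E$ is a polynomial ring in $x_1$ over the domain generated by the other variables and the exponentials, and $\partial_1$ does not raise the degree in $x_1$. So the right side has larger degree than the left, a contradiction. \qed

\vspace{5mm}
\noindent
{\bf Proof of Theorem \ref{nonlinear}.}
\newline
We may assume $K$ algebraically closed and the group $G$ connected. By \cite{Foundations}, $G$ embeds over $K$ in an algebraic group. By Fact \ref{kolchin} and a translation, we may take $X$ to be a coset of $G$ in a connected algebraic group $H$ in which $G$ is Zariski dense.

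We use the Rosenlicht decomposition (see \cite{Brion}). A connected algebraic group $H$ has a smallest normal algebraic subgroup $H_{ant}$ with affine quotient. This subgroup is connected and central, has no nontrivial affine quotient, and $H=H_1H_{ant}$ for a connected affine subgroup $H_1$. Put $B_0=H_{ant}$. Pulling back along $H_1\times B_0\to H$ and taking components, we may assume $H=H_1\times B_0$. The torsion of $B_0$ is Zariski dense, because the quotient by its Zariski closure is a vector group.

The jet construction applies to any algebraic group $A$ over $K$ (see \cite{Buium}, \cite{Foundations}). It gives an algebraic group $\tau_dA$ over $K$, which is an extension of $A$ by a unipotent group, and a homomorphic section $j_d:A\to\tau_dA$. It respects products and commutativity. So $G^{[d]}$ is a connected algebraic subgroup of $\tau_dH_1\times\tau_dB_0$ which maps onto $B_0$. The group $(G^{[d]})_{ant}$ maps trivially to the affine group $\tau_dH_1$. It maps onto $B_0$, since the cokernel is affine. It is thus a subgroup of $\tau_dB_0$ with unipotent quotient, so it contains all the torsion of $\tau_dB_0$. As $d$ is arbitrary, $G$ contains the torsion of $B_0$, and so $B_0^\sharp\subseteq G$.

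Since $(B_0^\sharp)^{[d]}$ maps onto $B_0$, the quotient $\tau_dB_0/(B_0^\sharp)^{[d]}$ is a vector group. For large $d$ we get a $K$-definable homomorphism $\mu:B_0\to\U^e$ with kernel $B_0^\sharp$. Then $X$ is the full preimage of $X'=(id\times\mu)(X)$, which is a coset of a connected closed subgroup of the linear group $H_1\times{\mathbb G}_a^e$.

Put $X'$ in normal form, choose a point as in $(*)$, and let $w=\ell(t)\in R^r$. As $uT(\CC)u^{-1}$ lies in the acting group, $(*)$ holds with the same $v,s,u$ for all $t\in\ell^{-1}(w)$. So $t\mapsto x_0\phi(vstu^{-1})$ is a $K^{PV}$-definable map $\ell^{-1}(w)\to X'$. The torus $\phi(T)$ projects trivially to ${\mathbb G}_a^e$. Hence this map has the form $t\mapsto(f(t),w')$ for a fixed $w'\in R^e\cap\mu(B_0)$. Let $B=T\times B_0$ and $Z=\ell^{-1}(w)\times\mu^{-1}(w')$. Then $Z$ is a coset of $B^\sharp=T(\CC)\times B_0^\sharp$ defined over $K^{PV}$, and $(t,b)\mapsto(f(t),b)$ maps $Z$ into $X$. \qed

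\vspace{5mm}
\noindent
{\bf Proof of Corollary \ref{ppv}.}
\newline
By Theorem 5.5 and Proposition 4.25 of \cite{GGO}, the two extensions correspond to differential fibre functors over $k$ on the differential Tannakian category of the equation, and the isomorphisms between these functors form a torsor for a linear differential algebraic group over $(k,\partial_t)$. The ring $R_i$ represents the isomorphisms between the $i$th functor and the forgetful functor over $F$. So a point of the torsor in a $\partial_t$-field $k'\supseteq k$ gives an isomorphism $R_1\otimes_kk'\cong R_2\otimes_kk'$ over $F\otimes_kk'$. Theorem \ref{main} provides a point in $k^{exp}$. \qed

\section{Additional questions and remarks}

Together with \cite{Pillay}, Theorem \ref{main} determines, for every ordinary $K$, the least $n$ such that all torsors for linear differential algebraic groups over $K$ have points in $K^{PV_n}$ (where $K^{PV_0}=K$). It is $0$ if $K$ is algebraically closed and $PV$-closed. It is $1$ for the other linearly surjective fields, such as closed ordered differential fields. It is $2$ in all remaining cases, for instance for ${\mathbb C}(x)$.

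For finite-dimensional $G$, Meretzky and Pillay \cite{MP} show that $X(K^{diff})=X(K^{PV_\infty})$. Our proof gives $X(K^{diff})=X(K^{exp})$. To see this, put $X$ in normal form. Each field $F_i$ is $\CC$, so $X_S(K^{diff})=X_S(R)$ by the proof of Lemma \ref{ss}. The linear systems defining $W$ and $\log(G\cap N)$ have no free unknowns after diagonalization, so all their solutions in $K^{diff}$ lie in $R$. Hence for any $x\in X(K^{diff})$, $(*)$ gives a $K^{exp}$-point of $X$ with the same image under $\pi$, and the two points differ by an element of $(G\cap N)(R)$.

For $m\geq2$ we have found the optimal number of steps, but not an exact analogue of $K^{exp}$. In the proof of Theorem \ref{partial} the second step uses algebraic elements, exponentials, and one further linear system over $K_1^{alg}$. We do not know whether this last system can be avoided. That is, if $K_1$ is linearly full over $K$, does every torsor over $K$ for a linear differential algebraic group have a point in $K_1^{alg}(t_1,\dots,t_r)$, for some $t_j$ with all $\partial_it_j/t_j\in K_1^{alg}$?

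\end{document}
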